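\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\hgt}{\operatorname{ht}}
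\newcommand{\ftop}{f^{\mathrm{top}}}

\title[The moving particle lemma with many terminals]{Equality in the moving particle lemma with an arbitrary set of terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interchange process, exclusion process, octopus inequality, network reduction, harmonic measure, hook representations.}
\subjclass[2020]{05C50, 20C30, 60J45, 60K35}

\begin{document}

\begin{abstract}
The interchange generator of a finite connected weighted graph dominates that of its electrical reduction to any set $B$ of terminals. Chen recently determined the cases of equality for $|B|=2$. We characterize the equality vectors for every graph and every $B$: on each nonterminal component, together with its boundary, they are exterior forms built from harmonic functions. Equality is confined to partitions with at most $|B|$ rows, and this bound is always attained. If some nonterminal component is adjacent to all terminals, we compute the equality kernel in every irreducible representation. Outside the hooks, it comes from three kinds of exceptional subsets of $B$. Without this hypothesis, the dimension of the kernel can be the number of independent sets of a given size in an arbitrary graph, and computing it is \#P-hard.
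\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Consider a connected graph $G=(V,c)$ with $n$ vertices and conductances $c_{uv}=c_{vu}\ge0$. Choose a nonempty set $B\subsetneq V$ of $m$ \emph{terminals}, and put $W:=V\setminus B$. The \emph{reduced network} $G_B=(B,c^B)$ is defined by
\begin{equation}\label{eq:trace}
 \sum_{\{b,b'\}\subseteq B}c^B_{bb'}[\psi(b)-\psi(b')]^2
 =\min_{\phi|_B=\psi}\ \sum_{\{u,v\}\subseteq V}c_{uv}[\phi(u)-\phi(v)]^2,
 \qquad \psi\in\RR^B.
\end{equation}
The minimizers are the \emph{harmonic functions}. They are given by $\phi(u)=\langle p_u,\psi\rangle$, where the \emph{harmonic measure} $p_u\in\RR^B$ is the law of the first terminal visited by the random walk from $u$.

Let $W_1,\dots,W_q$ be the connected components of $G[W]$. Let $B_i$ be the set of terminals adjacent to $W_i$, and put $V_i:=W_i\cup B_i$. For $u\in W_i$, the support of $p_u$ is $B_i$. We call $W_i$ \emph{full} if $B_i=B$, and we call two terminals \emph{linked} if they lie in a common $B_i$.

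Write $\tau_{uv}\in\fS_V$ for a transposition and $Q_{uv}:=1-\tau_{uv}$. The interchange generator is the element $\cL_G:=\sum_{\{u,v\}}c_{uv}Q_{uv}$ of $\RR[\fS_V]$.

\begin{proposition}[Moving particle lemma with terminal set $B$]\label{prop:MPL}
The residual $\cK:=\cL_G-\cL_{G_B}$ is positive semidefinite in every orthogonal representation of $\fS_V$.
\end{proposition}

For $m=2$ the network $G_B$ is one edge carrying the effective conductance, and this is Chen's moving particle lemma \cite{ChenMPL}. For $m=n-1$ it is the octopus inequality of Caputo, Liggett, and Richthammer \cite{CLR}, conjectured independently by Dieker \cite{Dieker}. The general case follows by iterating the octopus inequality, as in \cite{ChenMPL}.

We study the \emph{equality vectors}, that is, the solutions of $\cK f=0$. Let $\cE_\lambda$ be the kernel of $\cK$ on the Specht module $S^\lambda$. The kernel for the interchange process is $\bigoplus_\lambda\cE_\lambda\otimes\RR^{\dim S^\lambda}$. The kernel for symmetric exclusion with $r$ particles is $\bigoplus_{j\le\min(r,n-r)}\cE_{(n-j,j)}$.

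The closest earlier work is Chen \cite{ChenRigidity}, which settles the case $m=2$ and credits Zhu with the equality vector in $S^{(n-1,1)}$. Chen shows that equality needs at most two rows. Beyond the linear sector it occurs in a ``midpoint'' case and a ``complementary'' case, and two particles always detect it. His classification rests on a metric argument with the scalar voltage between the two terminals. Belotserkovskiy and Chen \cite{BC} examined null vectors of the octopus operator in particular branches, in order to identify the second eigenspace of $\cL_G$. Further proofs of the octopus inequality were given by Cesi \cite{Cesi} and Zhu \cite{Zhu}.

\subsection{Summary of the main results}

Recall that the hook module $S^{(n-k,1^k)}$ is the $k$th exterior power of the space of zero-sum functions on $V$.

\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{All graphs and all terminal sets} (Theorem~\ref{thm:criterion}). A vector attains equality if and only if, under each subgroup $\fS_{V_i}$, its irreducible components lie in exterior powers of the zero-sum harmonic functions on $V_i$. The largest number of rows of a partition with $\cE_\lambda\ne0$ is exactly $m$. If $G[W]$ is connected and adjacent to every terminal, then only hooks occur, and the interchange kernel has dimension $\binom{n+m-2}{m-1}$ for all conductances.

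\item \emph{Graphs with a full component} (Theorem~\ref{thm:full}). We determine every $\cE_\lambda$. Outside the hooks, equality comes from \emph{uniform}, \emph{complementary}, and \emph{alternating} subsets of $B$, which are read off from the harmonic measures. The first two kinds contribute Kostka numbers, and for $m=2$ they are Chen's two cases. The third kind needs $m\ge3$.

\item \emph{Graphs with large components} (Theorem~\ref{thm:thick}). Suppose that each component carries enough spanning families of harmonic measures, relative to $n-\lambda_1$. Then $\dim\cE_\lambda$ is given by a formula that involves only the set of linked pairs. Numbers of independent sets are a special case. So, unless $\mathrm P=\mathrm{NP}$, no polynomial-time criterion for $\cE_\lambda\neq0$ covers all networks (Corollary~\ref{cor:hard}).
\end{enumerate}

We leave one question open. Suppose that every pair of terminals is linked but no component is full. Then (a) applies, but we have no explicit list of the networks with equality outside the hooks. Section~\ref{sec:examples} shows that new examples occur there.

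Section~\ref{sec:octopus} treats a single octopus and proves the extension lemma on which the rest depends. Sections~\ref{sec:criterion}, \ref{sec:full}, and~\ref{sec:thick} prove (a), (b), and (c). We use the branching, Young, and Pieri rules, the Jucys--Murphy content rule, and Young's orthogonal form \cite{Sagan,OV}. No result of \cite{ChenRigidity} is assumed.

\section{Equality in the octopus inequality}\label{sec:octopus}

All representations are real, orthogonal, and finite-dimensional. We write $A+v$ for $A\cup\{v\}$, and extend functions on subsets of $V$ by zero. Products of functions are pointwise.

\subsection{Hook vectors}

Let $A\subseteq V$. The \emph{$A$-types} of a vector $f$ are the partitions indexing its nonzero $\fS_A$-isotypic components. We say that $f$ is \emph{hook on $A$} if all its $A$-types are hooks. It is then hook on every subset of $A$. Let $\hgt(\lambda)$ be the number of rows of $\lambda$, and let $\hgt_A(f)$ be the maximum of $\hgt$ over the $A$-types of $f$.

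If an element of $\RR[\fS_A]$ annihilates $f$, then it annihilates each component of $f$ in any decomposition into irreducible $\fS_A$-modules. Being hook on a subset of $A$ is a condition of this kind. We often use this to reduce to irreducible modules.

Let $E_A\subset\RR^A$ be the space of zero-sum vectors, so that $\Lambda^kE_A\cong S^{(|A|-k,1^k)}$. Write $\epsilon(x)$ for exterior multiplication by $x$, and $\iota(x)$ for its adjoint. Since $\tau_{ij}$ is the reflection in $e_i-e_j$, the element $Q_{ij}$ acts on $\Lambda\RR^A$ as the derivation $\epsilon(e_i-e_j)\iota(e_i-e_j)$. Hence every linear combination of the $Q_{ij}$ acts as a derivation; compare Bacher \cite{Bacher}.

For $x\in E_A$ define
\[
 T(x):=-\sum_{\{i,j\}}x_ix_jQ_{ij}.
\]
On $\RR^A$ this is the matrix $xx^{\mathsf T}$. Therefore
\begin{equation}\label{eq:T-hook}
 T(x)=\epsilon(x)\iota(x)\quad\text{on }\Lambda^kE_A .
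\end{equation}
So the common kernel on $\Lambda^kE_A$ of the $T(x)$, $x\in X$, is $\Lambda^k(E_A\cap X^\perp)$. Also,
\begin{equation}\label{eq:linear}
 \text{if $f$ is hook on $A$, then $\{x\in E_A:T(x)f=0\}$ is a linear subspace.}
\end{equation}

For the rest of this section, $v\notin A$, and $\pi$ is a probability vector on $A$ with support $I$. The octopus operator is
\[
 T(e_v-\pi)=\sum_i\pi_iQ_{iv}-\sum_{\{i,j\}}\pi_i\pi_jQ_{ij}.
\]

\subsection{The octopus kernel}

The next proof follows the squaring argument of \cite{CLR}, as organized in \cite{Cesi,Zhu}, and records what equality implies.

\begin{proposition}[Null vectors are hook]\label{prop:octopus}
We have $T(e_v-\pi)\ge0$. If $T(e_v-\pi)f=0$, then $f$ is hook on $I+v$.
\end{proposition}

\begin{proof}
For a $4$-set $J$, let $P_J$ be the projection onto $J$-type $(2,2)$. Then $12P_J=2+2\Sigma_J-\Sigma'_J$, where $\Sigma_J$ is the sum of the double transpositions of $J$, and $\Sigma'_J$ is the sum of its $3$-cycles. Let $x$ have zero sum, and put $x_S:=\prod_{i\in S}x_i$ and $Z:=\sum_{\{i,j\}}x_ix_j\tau_{ij}$. Thus $T(x)=\frac12|x|^2+Z$.

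In $Z^2$, the identity has coefficient $\sum_{\{i,j\}}x_i^2x_j^2=\frac14|x|^4+2\sum_Jx_J$. A double transposition of $J$ has coefficient $2x_J$. A $3$-cycle on $R$ has coefficient $x_R\sum_{i\in R}x_i=-\sum_{J\supset R}x_J$. Hence
\[
 |x|^2T(x)-T(x)^2=\tfrac14|x|^4-Z^2=-12\sum_Jx_JP_J .
\]
For $x=e_v-\pi$, using $\sum\pi_i=1$, we obtain
\begin{equation}\label{eq:sos}
 -\sum_Jx_JP_J=\sum_{R\in\binom I3}\pi_R\Bigl(\sum_{i\in R}\pi_i\Bigr)P_{R+v}
 +\sum_{J\in\binom I4}\pi_J\Bigl(\sum_{R\in\binom J3}P_{R+v}-P_J\Bigr).
\end{equation}
The sum of the five projections attached to the $4$-subsets of $J+v$ is central in $\RR[\fS_{J+v}]$. Taking traces shows that it equals $2$ on the types $(3,2)$ and $(2,2,1)$, and $0$ on the others. It therefore dominates $2P_J$. So every summand in \eqref{eq:sos} is positive semidefinite, and $T(x)\ge0$.

If $T(x)f=0$, every summand annihilates $f$. The first sum gives $P_{R+v}f=0$, and the second then gives $P_Jf=0$. Finally, the sum of the projections over all $4$-subsets of $I+v$ is central in $\RR[\fS_{I+v}]$. It is positive on each type containing $(2,2)$, that is, on each non-hook.
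\end{proof}

Let $P$ be the projection of an irreducible $\fS_{A+v}$-module onto the $\fS_A$-branch obtained by deleting a box of content $t$. Put $X_i:=\sum_{j\in A\setminus\{i\}}\tau_{ij}$ for $i\in A+v$. For $i\in A$ we have $\tau_{iv}X_v=1+X_i\tau_{iv}$, and $X_vP=tP$. Hence
\begin{equation}\label{eq:compression}
 P\tau_{iv}P=(t-X_i)^{-1}\quad\text{on the range of }P.
\end{equation}
This identity and the next proof are those of \cite[Lemma 2.2]{ChenRigidity}, with the number of rows left free.

\begin{lemma}[Conservation of height]\label{lem:height}
If $f\ne0$ and $T(e_v-\pi)f=0$, then $\hgt_{A+v}(f)=\hgt_A(f)$.
\end{lemma}

\begin{proof}
We may assume that $f$ lies in an irreducible $\fS_{A+v}$-module with $d+1$ rows. If $\hgt_A(f)\le d$, then $f$ lies in the branch obtained by deleting the box $(d+1,1)$. There $t=-d$ and $X_i\ge1-d$, so $P\tau_{iv}P\le0$. Since $Q_{ij}\le2$,
\[
 \langle f,T(e_v-\pi)f\rangle\ge\Bigl(1-2\sum_{\{i,j\}}\pi_i\pi_j\Bigr)\|f\|^2=|\pi|^2\|f\|^2>0,
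\]
a contradiction.
\end{proof}

\subsection{Adding one vertex to a hook vector}

Put $N:=|A|$, and let $\bar\phi$ be the orthogonal projection of $\phi\in\RR^A$ onto $E_A$. If $Y\subset\RR^A$ is a subspace not containing $\one_A$, let $\omega(Y)$ be the wedge of a basis of $\bar Y$. It is nonzero and is defined up to a scalar. By \eqref{eq:T-hook}, for $y\in E_A$,
\begin{equation}\label{eq:perp}
 T(y)\omega(Y)=0\iff y\perp Y.
\end{equation}
We will use the space
\[
 Y_\pi:=\Bigl\{\phi\in\RR^I:\sum_{i\in I}\phi_i/\pi_i=0\Bigr\}.
\]
Note that $y\perp Y_\pi$ if and only if $y\pi$ is constant on $I$.

A non-hook partition of $N+1$ with a hook branch has the form $(l+1,2,1^{k-1})$, where $k,l\ge1$ and $N=k+l+1$. Its only hook branch is $\Lambda^kE_A$, obtained by deleting the box $(2,2)$.

\begin{lemma}[Extension lemma]\label{lem:extension}
Let $f\ne0$ lie in the branch $\Lambda^kE_A$ of $S^{(l+1,2,1^{k-1})}$, and suppose that $T(e_v-\pi)f=0$. Then one of the following holds:
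\begin{enumerate}[label=\textup{(\alph*)}]
\item $|I|=k$, $\pi$ is uniform on $I$, and $f\in\RR\,\omega(\RR^I)$;
\item $|I|=k+1$, $f\in\RR\,\omega(Y_\pi)$, and $\pi$ is uniform on $I$ if $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ project onto the branch, and put $r:=|I|$. The element $X_i$ equals $l$ on $\Lambda^kE_{A\setminus\{i\}}$, and $-k$ on $\bar e_i\wedge\Lambda^{k-1}E_{A\setminus\{i\}}$. Since $|\bar e_i|^2=(k+l)/N$, formula \eqref{eq:compression} with $t=0$ gives
\begin{equation}\label{eq:hook-compression}
 P\tau_{iv}P=-X_i^{-1}=-\frac1l+\frac N{kl}\,\epsilon(\bar e_i)\iota(\bar e_i).
\end{equation}
Thus $PT(e_v-\pi)P=1+\frac1l-\widehat M$, where $\widehat M$ is the derivation induced by
\[
 M:=\frac N{kl}\sum_i\pi_i\bar e_i\bar e_i^{\mathsf T}+\sum_{\{i,j\}}\pi_i\pi_j(e_i-e_j)(e_i-e_j)^{\mathsf T}.
\]
This matrix is positive semidefinite. Its range is $\overline{\RR^I}$, and its trace is $1+\frac1k+\frac1l-|\pi|^2$. By Proposition~\ref{prop:octopus}, $\widehat M\le1+\frac1l$ on $\Lambda^kE_A$, and $f$ attains this bound.

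\emph{The case $r\le k$.} From $\widehat M\le\operatorname{tr}M$ we get $|\pi|^2\le\frac1k$. Since $|\pi|^2\ge\frac1r$, we have $r=k$ and $\pi$ uniform. Then $\widehat Mf=(\operatorname{tr}M)f$, so $f$ lies in the top exterior power of the range of $M$. This is (a).

\emph{The case $r=2$, $k=1$.} Write $I=\{1,2\}$, $\delta:=\pi_1-\pi_2$, and $\phi:=\pi_1\bar e_1-\pi_2\bar e_2$. Here $N=l+2$, and
\[
 M\phi=\sum_{i=1}^2\pi_i\bigl[(2+\tfrac2l)\phi_i-\langle\pi,\phi\rangle\bigr]\bar e_i .
\]
We have $\phi_1=\pi_1-\delta/N$, $\phi_2=-\pi_2-\delta/N$, and $\langle\pi,\phi\rangle=\delta-\delta/N$. The two brackets are therefore $\pm(1+\frac1l)$, and $M\phi=(1+\frac1l)\phi$. By the trace formula, the other nonzero eigenvalue is $1-|\pi|^2<1$. Hence $f\in\RR\phi$, which is (b).

\emph{The case $r\ge3$, $r>k$.} Let $R\in\binom I3$, and let $\Pi_R$ project onto $R$-type $(2,1)$. For $i\in R$, let $\sigma_i$ transpose the other two points of $R$. The average over the Klein four-group of $R+v$ projects onto the types $(4)$, $(2,2)$, and $(1^4)$. Hence
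\[
 P_{R+v}=\tfrac14\,\Pi_R\Bigl(1+\sum_{i\in R}\sigma_i\tau_{iv}\Bigr)\Pi_R .
\]
The range of $\Pi_R$ in $\Lambda^kE_A$ is $E_R\otimes\Lambda^{k-1}(E_R^\perp)$, with complements taken in $E_A$. For $i\in R$ write $\bar e_i=a_i+z$, where $a_i=e_i-\frac13\one_R$ and $z\in E_R^\perp$ does not depend on $i$. The compression of $\epsilon(\bar e_i)\iota(\bar e_i)$ to this range is $a_ia_i^{\mathsf T}\otimes1+1\otimes\epsilon(z)\iota(z)$. On $E_R$ we have $\sum\sigma_i=0$, $\sigma_ia_i=a_i$, and $\sum a_ia_i^{\mathsf T}=1$. So \eqref{eq:hook-compression} yields
\[
 PP_{R+v}P=\tfrac14\Bigl(1+\frac N{kl}\Bigr)\Pi_RP .
\]
Proposition~\ref{prop:octopus} now gives $\Pi_Rf=0$ for all $R$. The central element $\sum_R\Pi_R$ of $\RR[\fS_I]$ is positive on all types except $(r)$ and $(1^r)$. Thus in
\[
 \Lambda^kE_A=\bigoplus_j\Lambda^jE_I\otimes\Lambda^{k-j}(E_I^\perp)
\]
we have $f=f_0+f_{r-1}$. The operator $\widehat M$ changes $j$ by at most one, and $r-1\ge2$. So each of $f_0,f_{r-1}$, if nonzero, has Rayleigh quotient $1+\frac1l$.

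The quotient of $f_0$ is at most the trace of the compression of $M$ to $E_I^\perp$. This trace is $\frac{N-r}{rkl}\le\frac1{rk}$, so $f_0=0$. Hence $k=r-1$ and $f$ spans $\Lambda^kE_I$. Its quotient is the trace of the compression of $M$ to $E_I$, namely
\[
 \frac N{kl}\Bigl(1-\frac1r\Bigr)+1-|\pi|^2=1+\frac1l+\frac1r-|\pi|^2 .
\]
Therefore $\pi$ is uniform and $Y_\pi=E_I$. This is (b).
\end{proof}

\begin{corollary}[Absorption of a vertex]\label{cor:absorb}
Let $f$ be hook on $A$, with $T(e_v-\pi)f=0$. Suppose that $T(y)f=0$ for some $y\in E_A$ that has exactly one positive entry on $I$. Then $f$ is hook on $A+v$.
\end{corollary}

\begin{proof}
Otherwise apply Lemma~\ref{lem:extension} and \eqref{eq:perp} to a non-hook irreducible component of $f$. In case (a), $y$ vanishes on $I$. In case (b), $|I|\ge2$ and $y\pi$ is constant on $I$. Both contradict the hypothesis on $y$.
\end{proof}

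\section{Equality criterion for arbitrary terminal sets}\label{sec:criterion}

\subsection{The interchange process}

For $u\in W$ put $x_u:=e_u-p_u$. The harmonic functions are the vectors orthogonal to all $x_u$. Let $\cH\subset E_V$ be the $(m-1)$-dimensional space of zero-sum harmonic functions.

For $v\in W$, put $C_v:=\sum_ic_{iv}$ and $\pi^v_i:=c_{iv}/C_v$. Eliminating $v$ gives the network $G/v$ on $V\setminus\{v\}$ with conductances $c_{ij}+c_{iv}c_{jv}/C_v$. This changes neither $G_B$ nor the remaining harmonic measures, and
\begin{equation}\label{eq:eliminate}
 \cL_G-\cL_{G/v}=C_v\,T(e_v-\pi^v).
\end{equation}
Iterating \eqref{eq:eliminate} proves Proposition~\ref{prop:MPL}. The minimization in \eqref{eq:trace} splits over the components of $G[W]$. Hence $\cK=\sum_i\cK_i$, where $\cK_i\in\RR[\fS_{V_i}]$ is the residual of the network formed by the edges meeting $W_i$, with terminal set $B_i$.

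\begin{theorem}[Equality for every terminal set]\label{thm:criterion}
For every connected $G$ and every nonempty $B\subsetneq V$, the following hold.
\begin{enumerate}
\item A vector $f$, in any representation of $\fS_V$, satisfies $\cK f=0$ if and only if $f$ is hook on every $V_i$ and $T(x_u)f=0$ for every $u\in W$.
\item $\cE_{(n-k,1^k)}=\Lambda^k\cH$, which has dimension $\binom{m-1}k$.
\item If $0\ne f\in\cE_\lambda$ and $B\subseteq A\subseteq V$, then $\hgt_A(f)=\hgt(\lambda)$. Moreover, $\max\{\hgt(\lambda):\cE_\lambda\ne0\}=m$.
\item If $q=1$ and $B_1=B$, then $\cE_\lambda=0$ for every non-hook $\lambda$. The kernel of $\cK$ on $\RR[\fS_V]$ then has dimension $\binom{n+m-2}{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (ii): By \eqref{eq:trace}, $\cK$ is positive semidefinite on $E_V$ with kernel $\cH$. It acts on $\Lambda^kE_V$ as a derivation, so its kernel there is $\Lambda^k\cH$. By \eqref{eq:T-hook}, this is also the common kernel of the $T(x_u)$.

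Item (iv): We show by induction on $|W|$ that every equality vector $f$ is hook on $V$. For $|W|=1$ this is Proposition~\ref{prop:octopus}. Otherwise choose adjacent vertices $u,v\in W$. The neighbors of $v$ form a clique in $G/v$, so $G/v$ again satisfies the hypothesis. By \eqref{eq:eliminate} and positivity, $f$ is annihilated by $T(e_v-\pi^v)$ and by the residual of $G/v$. By induction and the proof of (ii), $f$ is hook on $V\setminus\{v\}$ and $T(x_u)f=0$. The only positive entry of $x_u$ is at $u$, which lies in the support of $\pi^v$. So $f$ is hook on $V$, by Corollary~\ref{cor:absorb}. The dimension is $\sum_k\binom{m-1}k\binom{n-1}k=\binom{n+m-2}{m-1}$.

Item (i): By positivity, $\cK f=0$ if and only if $\cK_if=0$ for all $i$. Apply (iv) and (ii) to each $\cK_i$.

Item (iii): By (i), Lemma~\ref{lem:height} applies with $\pi=p_v$ each time a vertex $v$ is added to a set containing $B$. This proves the first claim. Taking $A=B$ gives $\hgt(\lambda)\le m$, and (ii) with $k=m-1$ attains the bound.
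\end{proof}

\subsection{Symmetric exclusion}

\begin{corollary}[Equality criterion for exclusion]\label{cor:exclusion}
A function $F$ on $\binom Vr$ is an equality vector if and only if the following holds for every $i$ and every $Z\subseteq V\setminus V_i$ with $|Z|<r$. There is a function $g$ on $V_i$, harmonic at the vertices of $W_i$, such that
\[
 F(Z\cup S)=\sum_{z\in S}g(z)\qquad\text{for all }S\in\binom{V_i}{r-|Z|}.
\]
\end{corollary}

\begin{proof}
Under $\fS_{V_i}$ the representation splits into subset modules, one for each $Z$. For nonempty subsets, the hook part of such a module is the image of the equivariant map $g\mapsto(S\mapsto\sum_{z\in S}g(z))$. Since $\cK_i$ is diagonalizable, its kernel on this image is the image of its kernel on $\RR^{V_i}$. Now apply Theorem~\ref{thm:criterion}(iv) to $\cK_i$.
\end{proof}

\begin{proposition}[Two-particle kernel]\label{prop:two}
The equality vectors on $\binom V2$ correspond linearly and bijectively to the families consisting of $F:\binom B2\to\RR$ and $g_i:B_i\to\RR$, $1\le i\le q$, that satisfy
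\begin{align}
 F(b,b')&=g_i(b)+g_i(b'),&& b,b'\in B_i,\ b\ne b',\label{eq:two-a}\\
 \sum_{b\in B_i\cap B_j}p_u(b)p_v(b)\,[g_i(b)-g_j(b)]&=0,&& u\in W_i,\ v\in W_j,\ i\ne j.\label{eq:two-b}
\end{align}
\end{proposition}

\begin{proof}
Corollary~\ref{cor:exclusion} makes two demands for each $i$. First, $F(z,z')=g_i(z)+g_i(z')$ on $\binom{V_i}2$, for a harmonic $g_i$. This $g_i$ is unique, since either $|V_i|\ge3$ or $g_i$ is constant. Second, $F(\cdot,z)$ is harmonic on $W_i$ for each $z\notin V_i$.

Start from data satisfying \eqref{eq:two-a}. Extend $F$ to a function $F_i$ on $B_i\times B$ by $F_i(b,b):=2g_i(b)$. The demands determine $F$ on $\binom{W_i}2$, and they give $F(u,b')=\sum_bp_u(b)F_i(b,b')$ for $u\in W_i$ and $b'\in B$. For $u\in W_i$ and $v\in W_j$ with $i\ne j$, they prescribe $F(u,v)$ twice: as $\sum_{b,b'}p_u(b)p_v(b')F_i(b,b')$, and as $\sum_{b,b'}p_u(b)p_v(b')F_j(b',b)$. The difference is the left side of \eqref{eq:two-b}. There are no other conditions.
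\end{proof}

The constant and linear sectors account for $m$ dimensions of this kernel. Suppose that every terminal has a neighbor in $W$. Then each unlinked pair gives a further solution, with all $g_i=0$, so that $\cE_{(n-2,2)}\ne0$.

\section{Kernel classification in the presence of a full component}\label{sec:full}

Throughout this section, except in the final example, we assume that $B_1=B$.

\subsection{Exceptional sets}

\begin{definition}\label{def:exceptional}
Let $I\subseteq B$ with $|I|\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $I$ is \emph{uniform} if $I=B_i$ for some $i\ne1$, and $p_u$ is constant on $I$ for every $u\in W$. Its \emph{cells} are the components $W_i$ with $i\neq1$ and $B_i=I$, together with the rest of $V\setminus I$.

\item $I$ is \emph{complementary} if $|I|=2$, and there are a positive nonuniform probability vector $\rho$ on $I$ and a nonempty union $D$ of components other than $W_1$ such that
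\[
 p_v=\rho\quad(v\in D),\qquad \rho p_u\text{ is constant on }I\quad(u\in W\setminus D).
\]
Its \emph{cells} are $D$ and the rest of $V\setminus I$.

\item $I$ is \emph{alternating} if $|I|\ge3$, and there are a positive vector $\sigma$ on $I$ and a set $\mathcal F$ of indices with the following properties. The sets $B_i$, $i\in\mathcal F$, are the edges of a connected bipartite multigraph with vertex set $I$. For $i\in\mathcal F$ and $v\in W_i$, the product $\sigma p_v$ is constant on $B_i$. For every other $u\in W$, we have $p_u|_I\in\RR\sigma$.
\end{enumerate}
The constants may be zero. In cases (a) and (b), $\mu(I)$ denotes the list of cell sizes.
\end{definition}

In (b), any $u\in W_1$ determines $\rho$, and then $D=\{v:p_v=\rho\}$. A uniform or complementary set equals some $B_i$, and every $B_j$ either contains it or avoids it. So distinct sets of these two kinds are disjoint.

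Fix a non-hook $\lambda\vdash n$ with $k+1$ rows, and let $\nu$ be $\lambda$ with its first column deleted. Then $\nu$ has at least two rows. Recall that the Kostka number $K_{\nu\mu}$ is the dimension of the subspace of $S^\nu$ fixed by a Young subgroup of type $\mu$.

To a uniform or complementary set $I$ we attach a model network on $V$ with terminal set $I$. Each cell is a clique, and each $z\notin I$ is joined to $b\in I$ with conductance $\rho_z(b)$. There are no other edges. In case (a), $\rho_z$ is the uniform probability on $I$. In case (b), $\rho_z=\rho$ for $z\in D$, and $\rho_z=\one_I-\rho$ otherwise. The harmonic measures of the model are the $\rho_z$. Let $\cE^I_\lambda$ be its equality space in $S^\lambda$.

\begin{lemma}[Construction of equality vectors]\label{lem:construction}
Let $I$ be uniform or complementary, with $|I|=k+1$. Then $\cE^I_\lambda\subseteq\cE_\lambda$ and $\dim\cE_\lambda^I\ge K_{\nu,\mu(I)}$.
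\end{lemma}

\begin{proof}
Each $V_i$ lies in $I\cup C$ for a single cell $C$. For $u\in W_i$, the restriction $p_u|_I$ is a multiple of $\rho_u$. Hence
\[
 x_u=(e_u-\rho_u)-\sum_{b\in B_i\setminus I}p_u(b)(e_b-\rho_b).
\]
The inclusion follows from \eqref{eq:linear} and Theorem~\ref{thm:criterion}(i).

Let $I$ be uniform. By Pieri's rule, the vectors of $S^\lambda$ that are antisymmetric under $\fS_I$ form a copy of $S^\nu$ for $\fS_{V\setminus I}$. Those that are also symmetric in each cell form a space of dimension $K_{\nu,\mu(I)}$. Such a vector $f$ is hook on each $I\cup C$, again by Pieri's rule. Since $\hgt(\lambda)=|I|$, its only $(I+z)$-type is $(2,1^k)$. The content rule gives $\sum_{b\in I}\tau_{bz}f=f$, and so
\[
 T(e_z-\rho_z)f=\Bigl(1-\frac1{k+1}-\frac2{(k+1)^2}\binom{k+1}2\Bigr)f=0.
\]
Thus $f\in\cE^I_\lambda$.

Let $I=\{b,b'\}$ be complementary, with $\rho=(a,1-a)$ and cells $D,C$. For $\lambda=(n-j,j)$, the Kostka number is $1$ if $j-1\le\min(|C|,|D|)$, and $0$ otherwise. Take any $j\ge1$ satisfying this inequality, and apply Corollary~\ref{cor:exclusion} to the model with $j$ particles. An equality vector has the form $F(S,s)$, where $S\subseteq I$ is the set of occupied terminals and $s$ is the number of particles in $D$. For $0\le s\le j-1$ put
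\[
 \alpha_s:=aF(b,s)+(1-a)F(b',s),\qquad \beta_s:=(1-a)F(b,s)+aF(b',s).
\]
The conditions for $D$ are $F(\varnothing,s+1)=\alpha_s$ and $F(I,s-1)=\beta_s$. The conditions for $C$ are $F(\varnothing,s)=\beta_s$ and $F(I,s)=\alpha_s$. Each is imposed when the configuration on the left exists. They are consistent exactly when $\alpha_s=\beta_{s+1}$ for $0\le s\le j-2$. These are $j-1$ independent equations in $2j$ unknowns. So the $j$-particle kernel has dimension $j+1$, and subtracting the dimension for $j-1$ particles gives $\dim\cE^I_{(n-j,j)}=1$.
\end{proof}

\subsection{Top components and active vertices}

Put $A:=V_1$, $O:=V\setminus A$, $N:=|A|$, and $l:=N-k-1$. Bars and the forms $\omega(Y)$ refer to this $A$. In this subsection we assume that $k+1\le m$, so that $l\ge1$.

Every $f\in\cE_\lambda$ is hook on $A$. Let $\ftop$ be its component of $A$-type $(l+1,1^k)$. By Theorem~\ref{thm:criterion}(iii), the map $f\mapsto\ftop$ is injective on $\cE_\lambda$.

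Let $L$ be an auxiliary set of $l$ points, and regard $S^\nu$ as a module for $\fS_{L\sqcup O}$. The skew diagrams $\lambda/(l+1,1^k)$ and $\nu/(l)$ are translates of each other. Young's orthogonal form depends only on differences of contents. It therefore gives an $\fS_A\times\fS_O$-isometry from the $(l+1,1^k)$-isotypic space of $S^\lambda$ onto $\Lambda^kE_A\otimes(S^\nu)^{\fS_L}$. For $O'\subseteq O$, this isometry converts $(A\cup O')$-types into $(L\cup O')$-types by deleting the first column. So we may write
\[
 \ftop\in\Lambda^kE_A\otimes(S^\nu)^{\fS_L},
\]
and we let $\fS_{L\sqcup O}$ act on the second factor of $\Lambda^kE_A\otimes S^\nu$.

Call $v\in O$ \emph{active} if $\ftop$ fails to be $\fS_{L+v}$-invariant for some $f\in\cE_\lambda$. Let $I_v$ be the support of $p_v$. Put $\omega_v:=\omega(Y_{p_v})$ if $v$ is active, and $\omega_v:=0$ otherwise.

\begin{lemma}[One outer vertex]\label{lem:one}
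Let $v\in O$ and $f\in\cE_\lambda$. Then $\ftop$ is the sum of an $\fS_{L+v}$-invariant vector and a vector in $\omega_v\otimes S^\nu$. If $v$ is active, then $|I_v|=k+1$, and $p_up_v$ is constant on $I_v$ for every $u\in W_1$. If also $k\ge2$, then $p_v$ is uniform on $I_v$.
\end{lemma}

\begin{proof}
The non-invariant part of $\ftop$ has $(L+v)$-type $(l,1)$. Since $f$ is hook on $A$, this part is the whole component of $f$ of $(A+v)$-type $(l+1,2,1^{k-1})$. It is therefore annihilated by $T(x_v)$, and by $T(x_u)$ for $u\in W_1$. Apply Lemma~\ref{lem:extension} and \eqref{eq:perp}. Case (a) of that lemma is impossible, because $x_u=-p_u<0$ on $B$.
\end{proof}

For active $v$, the set $I_v$ thus determines $p_v$, and we normalize $\omega_v$ to depend only on $I_v$. The map $\phi\mapsto\bar\phi$ is injective on $\RR^B$. So distinct sets $I_v$ give nonproportional forms, and pairwise disjoint sets give linearly independent forms.

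Now take distinct $v,w\in O$, and put $\kappa:=(l+2,2,1^{k-1})$. The part of $S^\lambda$ of $(A+v+w)$-type $\kappa$ is $S^\kappa\otimes\cN$. The part of $S^\nu$ of $(L+v+w)$-type $(l+1,1)$ is $E_{L+v+w}\otimes\cN$, with the same multiplicity space $\cN$. Let $\tilde e_v,\tilde e_w$ be the projections of $e_v,e_w$ onto $E_{L+v+w}$. They form a basis of its $\fS_L$-invariants. By Lemma~\ref{lem:one}, the component of $\ftop$ of this type is
\begin{equation}\label{eq:xi}
 \omega_v\otimes\tilde e_v\otimes\xi_v+\omega_w\otimes\tilde e_w\otimes\xi_w,\qquad \xi_v,\xi_w\in\cN .
\end{equation}
Put $\eta_v:=\omega_v\otimes\xi_v$ and $\eta_w:=\omega_w\otimes\xi_w$.

\begin{lemma}[Two outer vertices]\label{lem:pair}
Let $v$ be active, and let $w\in O\setminus\{v\}$.
\begin{enumerate}
\item For every $f\in\cE_\lambda$,
\[
 k\,\iota(\bar p_w)\bigl[(l+1)\eta_v-\eta_w\bigr]=\iota(\bar p_v)\bigl[(l+1)\eta_w-\eta_v\bigr].
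\]
\item Suppose that $w$ is inactive or that $I_w\ne I_v$. Then $\ftop$ is the sum of \eqref{eq:xi} and an $\fS_{L+v+w}$-invariant vector. In particular, $\xi_v\ne0$ for some $f\in\cE_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i): Work with the component $g$ of $f$ in one copy of $S^\kappa$, so that $\cN=\RR$. The hook branch of $S^\kappa$ for $\fS_{A+v}$ is
\[
 \Lambda^kE_{A+v}=\Lambda^kE_A\oplus\bigl(e\wedge\Lambda^{k-1}E_A\bigr),
 \qquad \theta e:=e_v-\tfrac1N\one_A,\quad\theta:=\sqrt{1+1/N}.
\]
Let $s:\Lambda^kE_A\to S^\kappa$ and $t:\Lambda^{k-1}E_A\to S^\kappa$ be the resulting isometries, and put $\tau:=\tau_{vw}$. We have $T(e_v-p_v)g=0$ and $T(e_v-p_w)\tau g=0$. Also $e_v-p=\theta e-\bar p$ for any probability vector $p$ on $A$. Projecting onto the hook branch and using \eqref{eq:T-hook}, we get
\begin{equation}\label{eq:st}
 \theta\,t^*g=\iota(\bar p_v)s^*g,\qquad \theta\,t^*\tau g=\iota(\bar p_w)s^*\tau g .
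\end{equation}

The only other branch of $\kappa$ that contains $\Lambda^{k-1}E_A$ is $(l+2,2,1^{k-2})$, which exists for $k\ge2$. By Lemma~\ref{lem:extension}, a nonzero component of $g$ in that branch would force $|I_v|\le k$. As $|I_v|=k+1$, the $\Lambda^{k-1}E_A$-isotypic part of $g$ is $tt^*g$. Formula \eqref{eq:hook-compression}, applied to the set $A+v$ and the new vertex $w$, gives $t^*\tau t=1/k$. Since $\tau$ commutes with $\fS_A$, we obtain $k\,t^*\tau g=t^*g$. So \eqref{eq:st} becomes
\[
 k\,\iota(\bar p_w)s^*\tau g=\iota(\bar p_v)s^*g .
\]

The image of $s$ corresponds to the $\fS_{L+v}$-invariants. By Schur's lemma, $s\alpha=\pm\alpha\otimes\tilde e_w/|\tilde e_w|$. Now $|\tilde e_w|^2=\frac{l+1}{l+2}$ and $\langle\tilde e_v,\tilde e_w\rangle=-\frac1{l+2}$. Hence, up to a common nonzero factor, $s^*g=(l+1)\eta_w-\eta_v$ and $s^*\tau g=(l+1)\eta_v-\eta_w$.

Item (ii): The other possible $(L+v+w)$-types are $(l,2)$ and $(l,1,1)$. They contain no invariants of $\fS_{L+v}$ or of $\fS_{L+w}$. By Lemma~\ref{lem:one}, the corresponding components of $\ftop$ lie in $(\omega_v\otimes S^\nu)\cap(\omega_w\otimes S^\nu)=0$.
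\end{proof}

\begin{lemma}[Active sets are exceptional]\label{lem:active}
Assume that $\lambda\ne(n-2,2)$, and let $v$ be active. Then $I:=I_v$ is uniform or complementary. In the complementary case, $D$ is the set of active vertices $w$ with $I_w=I$, and every $\ftop$ is $\fS_D$-invariant.
\end{lemma}

\begin{proof}
Let $D_I$ be the set of active $w$ with $I_w=I$.

\emph{The case $k\ge2$.} By Lemma~\ref{lem:one}, $p_w$ is constant on $I$ for $w\in W_1\cup D_I$. Let $w\in O\setminus D_I$. Uniformity gives $\iota(\bar p_v)\eta_v=\iota(\bar p_w)\eta_w=0$. So Lemma~\ref{lem:pair}(i) reads
\[
 k\,\iota(\bar p_w)\eta_v=\iota(\bar p_v)\eta_w .
\]
If $w$ is inactive, the right side is zero. If $w$ is active, the identity also holds with $v$ and $w$ exchanged, and both sides vanish because $k^2\ne1$. By Lemma~\ref{lem:pair}(ii), $\iota(\bar p_w)\omega_v=0$. Thus $p_w\perp E_I$, and $I$ is uniform.

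\emph{The case $k=1$.} For active $z$ with $I_z=\{b,b'\}$, take $\omega_z=\overline{p_zd_z}$, where $d_z:=e_b-e_{b'}$ and one order is fixed for each pair. Put $d_z:=0$ for inactive $z$. With $\delta:=\langle p_v,d_v\rangle$ and $N=l+2$, we have
\[
 \langle\bar p_w,\omega_v\rangle=\langle p_vp_w,d_v\rangle-\delta/N,\qquad
 \langle\bar p_v,\omega_v\rangle=(l+1)\delta/N,
\]
and likewise with $v$ and $w$ exchanged. So Lemma~\ref{lem:pair}(i) becomes
\begin{equation}\label{eq:k1}
 \langle p_vp_w,d_v\rangle\,\xi_v=\langle p_vp_w,d_w\rangle\,\xi_w .
\end{equation}
In particular, by Lemma~\ref{lem:pair}(ii), $p_vp_w$ is constant on $I$ for every inactive $w$.

We next exclude an active $w$ with $|I_w\cap I|=1$. If there is one, then $m\ge3$, so $l\ge2$. Choose distinct $a,a'\in L$, and choose $f$ with $\xi_v\ne0$. By \eqref{eq:k1}, $\xi_w=\pm\xi_v$. Lemma~\ref{lem:pair}(ii) then gives
\[
 Q_{av}\ftop=\omega_v\otimes h,\qquad Q_{aw}\ftop=\pm\,\omega_w\otimes\tau_{vw}h,
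 \qquad h:=(e_v-e_a)\otimes\xi_v\ne0 .
\]
Let $z\in O\setminus\{v\}$. Since $Q_{a'z}$ commutes with $Q_{av}$, Lemma~\ref{lem:one} gives $\omega_v\otimes Q_{a'z}h\in\omega_z\otimes S^\nu$. Hence $Q_{a'z}h=0$ if $z\notin D_I$. If $z\in D_I$, the same argument with $w$ in place of $v$ gives $Q_{a'z}\tau_{vw}h=0$, and again $Q_{a'z}h=0$. So $h$ is antisymmetric in $a,v$ and symmetric in all other points of $L\sqcup O$. Pieri's rule forces $\nu=(n-3,1)$, contrary to $\lambda\ne(n-2,2)$.

It follows that $p_vp_w$ is constant on $I$ for every $w\in W\setminus D_I$, while $p_w=p_v$ on $D_I$. If $p_v$ is uniform, then $I$ is uniform. Assume that $p_v$ is not uniform.

To see that $I$ is complementary, we show that $D_I$ is a union of components. Suppose that an inactive $w$ lies in the component of some $z\in D_I$, and let $f\in\cE_\lambda$. As $\lambda$ has two rows, the only possible non-hook $(A+w)$-type of $f$ is $(l+1,2)$. Inactivity rules it out, so $f$ is hook on $A+w$. By \eqref{eq:linear}, $T(x_z-\varepsilon x_w)f=0$. For small $\varepsilon>0$ we have $x_z-\varepsilon x_w=e_z-\pi$, where $\pi$ is a probability vector with support $I+w$. Corollary~\ref{cor:absorb} with $y=x_w$ shows that $f$ is hook on $A+w+z$. This holds for every $f$, which contradicts the activity of $z$.

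Finally, let $w\in D_I\setminus\{v\}$. Since $\langle p_v^2,d_v\rangle\ne0$, equation \eqref{eq:k1} gives $\xi_v=\xi_w$. So $\tau_{vw}$ fixes \eqref{eq:xi}. It also fixes the $\fS_L$-invariants of types $(l+2)$ and $(l,2)$. The type $(l,1,1)$ does not occur, because $\nu$ has two rows. Hence $\tau_{vw}\ftop=\ftop$.
\end{proof}

\subsection{The kernel in every Specht module}

The hooks are covered by Theorem~\ref{thm:criterion}(ii). The next result gives all other partitions.

\begin{theorem}[Complete equality kernel]\label{thm:full}
Assume that $B_1=B$. Let $\lambda\vdash n$ be a non-hook, and let $\nu$ be $\lambda$ with its first column deleted. Let $\mathcal I$ be the family of uniform or complementary sets of size $\hgt(\lambda)$. Then
\begin{equation}\label{eq:main}
 \dim\cE_\lambda=\sum_{I\in\mathcal I}K_{\nu,\mu(I)}
 +\begin{cases}\#\{\text{alternating sets}\},&\lambda=(n-2,2),\\0,&\text{otherwise.}\end{cases}
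\end{equation}
For $\lambda\ne(n-2,2)$, we have $\cE_\lambda=\bigoplus_{I\in\mathcal I}\cE_\lambda^I$.
\end{theorem}

\begin{proof}
If $\hgt(\lambda)>m$, both sides vanish. So assume that $\hgt(\lambda)=k+1\le m$.

\emph{Lower bound.} Let $I\in\mathcal I$ and $f\in\cE_\lambda^I$. The set $A\setminus I$ lies in one cell, so $\rho_z$ takes a single value $\rho'$ on it. Moreover $T(e_z-\rho')f=0$ for $z\in A\setminus I$. By \eqref{eq:T-hook}, $\ftop\in\omega(Y)\otimes S^\nu$, where $Y=\{\phi\in\RR^I:\phi\perp\rho'\}$. The members of $\mathcal I$ are disjoint, so these forms are independent. Hence the sum of the $\cE^I_\lambda$ is direct. By Lemma~\ref{lem:construction}, it is a subspace of $\cE_\lambda$ of dimension at least $\sum_IK_{\nu,\mu(I)}$.

\emph{Upper bound for $\lambda\ne(n-2,2)$.} By Lemma~\ref{lem:active}, the sets $I_v$ with $v$ active belong to $\mathcal I$. Their forms, which we now denote by $\omega_I$, are therefore independent. Complete them to a basis of $\Lambda^kE_A$, and expand $\ftop$ in this basis. By Lemma~\ref{lem:one}, the coefficient of each added basis vector is $\fS_{L\sqcup O}$-invariant. It vanishes, because $\nu$ has at least two rows. So $\ftop=\sum_I\omega_I\otimes h_I$, and by the same lemma $h_I$ is symmetric in $L\cup(O\setminus D_I)$.

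If $I$ is complementary, then $h_I$ is also symmetric in $D_I=D$. Let $I$ be uniform, and let $W_i$ satisfy $i\ne1$ and $B_i=I$. Then $x_v-x_w=e_v-e_w$ for $v,w\in W_i$, and \eqref{eq:linear} gives $Q_{vw}f=0$. So $h_I$ is symmetric in each such $W_i$, and these components cover $D_I$. In both cases, $h_I$ is fixed by a Young subgroup of type $\mu(I)$ that does not depend on $f$. The injectivity of $f\mapsto\ftop$ gives the upper bound.

\emph{The case $\lambda=(n-2,2)$.} We use Proposition~\ref{prop:two}. The $m$-dimensional space of solutions $F(z,z')=g(z)+g(z')$, with $g$ harmonic, realizes each value of $g_1$ exactly once. So $\dim\cE_\lambda$ is the dimension of the space of solutions with $g_1=0$. For these, $F=0$ on $\binom B2$. Then \eqref{eq:two-a} gives $g_i=0$ if $|B_i|\ge3$, and it makes the two values of $g_i$ opposite if $|B_i|=2$.

Let $\cR$ be the set of $i\ne1$ such that $|B_i|=2$ and $p_up_v$ is constant on $B_i$ for all $u\in W_1$ and $v\in W_i$. Equation \eqref{eq:two-b} with $j=1$ gives $g_i=0$ for all remaining $i\notin\cR$. Regard the sets $B_i$, $i\in\cR$, as the edges of a multigraph. The system splits over its connected pieces. Consider a piece with vertex set $I$, where $|I|\ge2$.

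Suppose that $|I|=2$. All vertices in the components of the piece have the same harmonic measure $\rho$. The equations with the other components force the solution to vanish, unless $\rho p_w$ is constant on $I$ for all their vertices $w$. In that case those equations are void. The pieces with this property correspond exactly to the uniform and complementary pairs. The equations inside the piece are void if $\rho$ is uniform, and otherwise they make all its $g_i$ equal. In both cases the dimension is the number of cells minus one, which is $K_{(n-3,1),\mu(I)}$.

Suppose that $|I|\ge3$. If two edges $B_i,B_j$ share exactly one endpoint, then $g_i$ and $g_j$ agree there by \eqref{eq:two-b}. Two parallel edges share exactly one endpoint with some third edge, so their functions agree as well. Thus the $g_i$ are restrictions of one function on $I$, which takes opposite values at the ends of each edge. Such functions form a line if the piece is bipartite, and they vanish otherwise. Put $\sigma:=p_u|_I$ for some $u\in W_1$. By connectedness, a nonzero such function satisfies the equations with the other components exactly when $p_w|_I\in\RR\sigma$ for all their vertices $w$. So a piece that contributes gives one dimension, and its vertex set is alternating.

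Conversely, let $I$ be alternating. Then $1\notin\mathcal F$, so $\mathcal F\subseteq\cR$. Every other edge of $\cR$ avoids $I$, since it cannot contain $I$. Hence $\mathcal F$ is a piece that contributes.
\end{proof}

\begin{remark}[Two terminals]
For $m=2$, a uniform set is the midpoint case of \cite[Theorem 8.4]{ChenRigidity}, and a complementary set is its complementary case with $a>0$. Formula \eqref{eq:main} reproduces the dimensions found there. If $m=2$ and no component is full, then each $W_i$ hangs from one terminal. Theorem~\ref{thm:criterion}(i) then says that the equality vectors are the invariants of all the $\fS_{V_i}$, which covers the case $a=0$.
\end{remark}

\subsection{Examples: Complete bipartite graphs and the hexagon}\label{sec:examples}

With two terminals, equality outside the hooks implies $\cE_{(n-2,2)}\ne0$ \cite{ChenRigidity}. This fails with three terminals.

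Take $K_{m,q}$ with unit conductances, where $m\ge3$, $q\ge2$, and $B$ is the side of size $m$. The only exceptional set is $B$, which is uniform with singleton cells. So for a non-hook $\lambda$, we have $\dim\cE_\lambda=\dim S^\nu$ if $\lambda$ has exactly $m$ rows, and $\cE_\lambda=0$ otherwise. Symmetric exclusion sees none of these equality vectors.

Next take the $6$-cycle with unit conductances, with every second vertex a terminal. No component is full. Any two of the sets $B_i$ share exactly one terminal, so Proposition~\ref{prop:two} gives $\cE_{(4,2)}=0$. The rotation of order three has character $2$ on the five-dimensional module $S^{(3,3)}$, so it fixes a subspace of dimension $3$. Under $\fS_{V_i}$ this module is $S^{(3)}\oplus S^{(2,1)}\oplus S^{(2,1)}$, so each $T(x_u)$ has rank $2$. Hence some nonzero fixed vector is annihilated by one $T(x_u)$, and by symmetry by all three. Since $\cK=2\sum_uT(x_u)$, we get $\cE_{(3,3)}\ne0$.

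\section{Thick networks and independent sets}\label{sec:thick}

We no longer assume that a component is full. Call the network \emph{$j$-thick} if $B=\bigcup_iB_i$, and each $W_i$ contains $j$ disjoint subsets, on each of which the measures $p_u$ span $\RR^{B_i}$.

For $C\subseteq B$, let $\cA_j(C)$ be the space of $j$-linear forms on $\RR^C$ that vanish whenever two arguments both equal $e_b-e_{b'}$, for a linked pair $b,b'\in C$. Let $\cT_j$ be the space of $j$-linear forms on $E_B$ with the same vanishing property. The group $\fS_j$ acts on both spaces by permuting the arguments.

Let $M_j(V)$ be the space of functions on $j$-tuples of distinct vertices. For a form $\Theta$ put
\[
 F_\Theta(z_1,\dots,z_j):=\Theta(p_{z_1},\dots,p_{z_j}).
\]

\begin{lemma}[Kernel for labeled particles]\label{lem:labeled}
If the network is $j$-thick, then $\Theta\mapsto F_\Theta$ is an $\fS_j$-equivariant isomorphism from $\cA_j(B)$ onto the kernel of $\cK$ on $M_j(V)$.
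\end{lemma}

\begin{proof}
Thickness gives the following uniqueness property. For $s\le j$, a multilinear form on $\RR^{B_{i_1}}\times\dots\times\RR^{B_{i_s}}$ is determined by its values at the tuples $(p_{z_1},\dots,p_{z_s})$ with distinct $z_a\in W_{i_a}$. In particular, our map is injective.

\emph{One component.} Fix $i$ and $s\le j$, and note that $s<|V_i|$. The tensors $(e_b-e_{b'})^{\otimes2}$, with $b,b'\in B_i$, span the symmetric square of $E_{B_i}$. Split each argument along $\RR^{B_i}=\RR\one\oplus E_{B_i}$. Then $\cA_s(B_i)$ is a direct sum over the sets $S\subseteq\{1,\dots,s\}$. The summand for $S$ consists of alternating forms in the $E_{B_i}$-parts of the arguments in $S$, multiplied by the total masses of the other arguments. Hence
\[
 \dim\cA_s(B_i)=\sum_k\binom sk\binom{|B_i|-1}k .
\]
The corresponding functions $F_\Theta\in M_s(V_i)$ are combinations of determinants $\det(g_c(z_a))_{c\le|S|,\,a\in S}$, with each $g_c$ harmonic. These are equivariant images of wedges of harmonic functions, so $\cK_i$ annihilates them. By Young's rule, $\Lambda^kE_{V_i}$ has multiplicity $\binom sk$ in $M_s(V_i)$. So by Theorem~\ref{thm:criterion}(ii) and (iv), the kernel of $\cK_i$ on $M_s(V_i)$ has the dimension displayed above. By uniqueness, it equals $\{F_\Theta:\Theta\in\cA_s(B_i)\}$.

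\emph{Gluing.} An \emph{$i$-section} of $F\in M_j(V)$ is obtained by fixing which particles lie in $V_i$, and fixing the positions of the others. By the first step, $\cK F=0$ if and only if, for all $i$, every $i$-section comes from a form in the appropriate $\cA_s(B_i)$. This holds for $F=F_\Theta$ with $\Theta\in\cA_j(B)$.

Conversely, let $\cK F=0$. Fix $\mathbf i=(i_1,\dots,i_j)$, in which the index $i$ appears $s_i$ times. The tuples of distinct vertices $z_a\in W_{i_a}$ form a product over the components. On this set, $F$ is therefore given by a form $\Theta_{\mathbf i}\in\bigotimes_i\cA_{s_i}(B_i)$. Uniqueness, applied to an $i_1$-section, gives
\[
 \Theta_{\mathbf i}(e_b,p_{z_2},\dots,p_{z_j})=F(b,z_2,\dots,z_j)
 \qquad\text{for }b\in B_{i_1}\text{ and distinct }z_a\in W_{i_a}.
\]
By uniqueness again, $\Theta_{\mathbf i}(e_b,\cdot,\dots,\cdot)$ is the same for all $i_1$ with $b\in B_{i_1}$. The same holds in every slot. So the $\Theta_{\mathbf i}$ are restrictions of a single form $\Theta$ on $\RR^B$, and $\Theta\in\cA_j(B)$.

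The equality vector $F-F_\Theta$ vanishes when no terminal is occupied. If a tuple occupies a terminal in $B_i$, then the $i$-section through it is determined by tuples that avoid $B_i$. These occupy fewer terminals. Induction on the number of occupied terminals gives $F=F_\Theta$.
\end{proof}

\begin{theorem}[Equality kernel of a thick network]\label{thm:thick}
Let the network be $j$-thick, with $n\ge2j$. For every $\nu\vdash j$, the dimension of $\cE_{(n-j,\nu)}$ is the multiplicity of $S^\nu$ in $\cT_j$. In particular, it depends only on which pairs of terminals are linked.
\end{theorem}

\begin{proof}
For an $\fS_s$-module $U$ with $s\le j$, write $U^{\uparrow}$ for the $\fS_j$-module induced from $U\otimes S^{(j-s)}$. As an $\fS_V\times\fS_j$-module, $M_j(V)\cong\bigoplus_\lambda S^\lambda\otimes(S^\lambda)^{\fS_{n-j}}$. Only the partitions $\lambda=(n-s,\nu)$ with $\nu\vdash s\le j$ contribute. Since $n\ge2j$, the skew diagram $\lambda/(n-j)$ consists of $\nu$ and a separate row. Hence $(S^\lambda)^{\fS_{n-j}}\cong(S^\nu)^\uparrow$. On the other hand, the splitting $\RR^B=\RR\one\oplus E_B$ gives $\cA_j(B)\cong\bigoplus_{s\le j}\cT_s^{\uparrow}$. By Lemma~\ref{lem:labeled},
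\[
 \bigoplus_{s\le j}\ \bigoplus_{\nu\vdash s}\cE_{(n-s,\nu)}\otimes(S^\nu)^{\uparrow}\cong\bigoplus_{s\le j}\cT_s^{\uparrow}.
\]
By induction on $j$, the terms with $s<j$ agree on the two sides. Cancelling them proves the theorem.
\end{proof}

\begin{corollary}[Independent sets]\label{cor:hard}
Let $H$ be a finite simple graph with at least one vertex, and let $j\ge1$. Join a new vertex $0$ to every vertex of $H$, and put $B:=V(H)\cup\{0\}$. Form $G$ by inserting $2j$ vertices into each edge, and give $G$ unit conductances. Then
\[
 \dim\cE_{(n-j,j)}=\#\{\text{independent sets of size $j$ in }H\}.
\]
Consequently, given $(G,B,j)$, deciding whether $\cE_{(n-j,j)}\ne0$ is NP-hard, and computing its dimension is \#P-hard.
\end{corollary}

\begin{proof}
The harmonic measures of any two vertices inserted in the edge $\{b,b'\}$ span $\RR^{\{b,b'\}}$. So the network is $j$-thick. Use the basis $t_b:=e_b-e_0$, $b\in V(H)$, of $E_B$. The symmetric forms in $\cT_j$ are dual to the degree-$j$ part of
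\[
 \RR[t_b:b\in V(H)]\big/\bigl(t_b^2\ \ (b\in V(H)),\quad (t_b-t_{b'})^2\ \ (bb'\in E(H))\bigr).
\]
The ideal is generated by the squares $t_b^2$ and the products $t_bt_{b'}$ over the edges of $H$. So the quotient has a monomial basis indexed by the independent sets; this algebra is standard, see \cite{DT}. Theorem~\ref{thm:thick} with $\nu=(j)$ gives the formula. For $j\le|V(H)|$ the construction takes polynomial time. The hardness claims follow from those for finding \cite{Karp} and counting \cite{PB} independent sets.
\end{proof}

\end{document}
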